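# A short proof of strict comparison in multiplier algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaftal, Ng and Zhang proved that strict comparison of positive elements by traces passes from a simple σ-unital C\*-algebra to its multiplier algebra when there are finitely many extremal traces or, more generally, when the scale is quasicontinuous. We prove both statements by one short argument. It uses no bi-diagonal decomposition, no convergence theorem for ranks of decreasing sequences, and no interlaced induction.

## 1. The theorem

Throughout, $A$ is a simple σ-unital C\*-algebra and $M$ is its multiplier algebra. Let $T$ be the set of densely finite, lower semicontinuous traces on $A$, normalized at a fixed nonzero positive element of the Pedersen ideal. We assume $T\ne\emptyset$. With the topology of pointwise convergence on the Pedersen ideal, $T$ is a compact convex set, in fact a Choquet simplex [TT, Proposition 3.4].

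Each $\tau\in T$ extends to a normal trace on $A^{**}\supseteq M$ (see [ORT, §5]). For $y\in M_+$, the *rank* $d_\tau(y)=\lim_n\tau(y^{1/n})$ is the trace of the support projection of $y$. We write $y\precsim z$ if $r_n^*zr_n\to y$ in norm for some sequence $(r_n)$.

As in [KNZ1], $A$ has *strict comparison* (of positive elements by traces) if $a\precsim b$ for all $a,b\in A_+$ satisfying

$$d_\tau(a)<d_\tau(b)\quad\text{for all }\tau\in T\text{ with }d_\tau(b)<\infty. \tag{$*$}$$

Nothing is assumed about matrices over $A$.

The algebra $A$ has *quasicontinuous scale* ([KP], [KNZ1, Definition 6.1]) if:

- the set $E$ of extreme points of $T$ with $\tau(1)=\infty$ is finite;
- the complementary face $K_0$ of $\operatorname{conv}E$, that is, the union of all faces disjoint from $\operatorname{conv}E$, is closed;
- the function $\tau\mapsto\tau(1)$ is continuous on $K_0$.

**Theorem** (Kaftal–Ng–Zhang [KNZ1, Theorems 5.4 and 6.6]). *Let $A$ be a simple σ-unital C\*-algebra with strict comparison. Suppose that $T$ has finitely many extreme points, or that $A$ has quasicontinuous scale. If $a,b\in M_+$ satisfy $(*)$ and $a$ lies in the closed ideal of $M$ generated by $b$, then $a\precsim b$ in $M$.*

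### Previous work

Comparison of multiplier projections was proved in [KNZ0] under additional hypotheses, including real rank zero. The theorem itself was proved in [KNZ1]. The technique of that proof was used again in [KNZ2] to obtain comparison in the smallest ideal of $M$ properly containing $A$, for any scale. In [KNZ3], quasicontinuity is shown to be necessary under further regularity assumptions.

Recently Ng and Wang [NW, Proposition 3.17] showed that the Cuntz semigroup $W(M)$ is almost unperforated when $A$ is separable and $\mathcal Z$-stable. That result has different hypotheses and a different conclusion. The proof in [KNZ1] is the only proof of the full theorem that I know.

### What is new

The contribution is the proof. The argument of [KNZ1] approximates both $a$ and $b$ by bi-diagonal series and matches their blocks by an induction on three linked index sequences. It then treats even and odd blocks separately. Three observations replace this machinery.

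1. **Only the pieces of $b$ need to be orthogonal.** If the elements $x_n$ have orthogonal ranges, then $(\sum x_n)^*(\sum x_n)=\sum x_n^*x_n$. So $a$ can be cut by a telescoping sum. From $b$ we need only some well-separated pieces, and the rest is discarded. This removes the bi-diagonal decomposition, the even/odd splitting, and the norm-controlled comparison of diagonal series [KNZ1, Theorem 4.2, Lemma 2.2, Proposition 4.4].

2. **The traces that are infinite on $b$ can be removed before $a$ is cut.** We regroup the pieces of $b$ into infinitely many infinite families. Each family sums to an element *of $A$* with infinite rank at these traces, and there $(*)$ asks nothing. This removes the interlaced induction [KNZ1, Lemmas 5.2 and 5.3].

3. **It suffices to control the traces of the tails of $a$, rather than their ranks.** We fix summable errors in advance and use Chebyshev's inequality. This removes the convergence results for ranks of tails [KNZ1, Lemmas 3.2(ii) and 6.4].

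Some ideas are borrowed. Cutting a multiplier along a sparse approximate unit goes back to Elliott [E]. Moving ever smaller pieces of a multiplier into orthogonal positions is familiar from Lin's work on continuous scale [L]. The use of Dini's theorem and the reduction in Section 4 follow [KNZ1]. No result of [KNZ0]–[KNZ3] is used in the proof.

## 2. Preliminaries

**Cuntz comparison.** The relation $\precsim$ is transitive, and $\{y:y\precsim z\}$ is norm closed. We use two standard facts about positive elements $y,z$ of a C\*-algebra and $\varepsilon>0$ [R, §2].

- **(C1)** If $y\le z$, then $y\precsim z$. If $\|y-z\|<\varepsilon$, then $(y-\varepsilon)_+\precsim z$.
- **(C2)** If $y\precsim z$, then $(y-\varepsilon)_+=r^*zr$ for some $r$ in the algebra.

Put $f_\varepsilon(t)=\min\{1,(t-\varepsilon)_+/\varepsilon\}$. This function is $0$ on $[0,\varepsilon]$ and $1$ on $[2\varepsilon,\infty)$.

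**The strict topology.** Fix an approximate unit $0=e_0\le e_1\le\cdots\le1$ of $A$ with $e_{k+1}e_k=e_k$. Each $e_k$ lies in the Pedersen ideal. A bounded sequence $(s_n)$ converges strictly in $M$ as soon as $(s_ne_k)_n$ and $(e_ks_n)_n$ converge in norm for every $k$. Products, adjoints and continuous functional calculus of positive elements are strictly continuous on bounded sets.

**Traces.** For $y\in M_+$ put
$$\tau_k(y)=\tau(e_k^{1/2}ye_k^{1/2})=\tau(y^{1/2}e_ky^{1/2}).$$
These are finite continuous affine functions of $\tau\in T$, and they increase to $\tau(y)$. Hence $\tau(y)$ and $d_\tau(y)$ are affine and lower semicontinuous in $\tau$. Since $A$ is simple, every $\tau\in T$ is faithful on $A$. By compactness,
$$\inf_{\tau\in T}d_\tau(c)>0\qquad(0\ne c\in A_+). \tag{1}$$
The rank is monotone for $\precsim$ and additive on orthogonal elements. It satisfies Chebyshev's inequality
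$$d_\tau((y-\varepsilon)_+)\le\tau(y)/\varepsilon. \tag{2}$$

Let $I_\tau$ be the norm closure of $\{x\in M:\tau(x^*x)<\infty\}$. It is a closed two-sided ideal containing $A$. For $y\in M_+$ and $\varepsilon>0$,
$$y\notin I_\tau\ \Rightarrow\ d_\tau(y)=\infty,\qquad\quad y\in I_\tau\ \Rightarrow\ d_\tau((y-\varepsilon)_+)<\infty. \tag{3}$$
The first implication holds because $\tau(y^2)\le\|y\|^2d_\tau(y)$. For the second, approximate $y^{1/2}$ to find $z=x^*x$ with $\tau(z)<\infty$ and $\|y-z\|<\varepsilon/2$. Then $(y-\varepsilon)_+\precsim(z-\varepsilon/2)_+$ by (C1), and (2) applies.

**Lemma.** *Let $y_j\to y$ strictly, where $y_j,y\in M$ are positive contractions. Let $K\subseteq T$ be compact and $\varphi:K\to\mathbb R$ continuous. If $d_\tau(y)>\varphi(\tau)$ on $K$, then for all large $j$ we have $d_\tau(y_j)>\varphi(\tau)$ on $K$.*

*Proof.* The continuous functions $\tau\mapsto\tau_k(y^{1/k})$ increase to $d_\tau(y)$. By compactness, one of them exceeds $\varphi$ on all of $K$. For this $k$,
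$$|\tau_k(y_j^{1/k})-\tau_k(y^{1/k})|\le\tau(e_k)\,\|e_{k+1}(y_j^{1/k}-y^{1/k})e_{k+1}\|,$$
which tends to $0$ uniformly on $T$. So $d_\tau(y_j)\ge\tau_k(y_j^{1/k})>\varphi(\tau)$ on $K$ for large $j$. ∎

## 3. The main construction

**Proposition.** *Suppose that $A$ has strict comparison and that $T=\operatorname{conv}(K\cup F)$, with $K$ compact and $F$ finite (either may be empty). Let $a,b\in M$ be positive contractions such that:*

- *(i) $b\notin A$, and $b\notin I_\tau$ for all $\tau\in F$;*
- *(ii) $\tau\mapsto\tau(a)$ is finite and continuous on $K$;*
- *(iii) $d_\tau(a)\le\varphi(\tau)<d_\tau(b)$ on $K$, for some continuous $\varphi:K\to\mathbb R$.*

*Then $a\precsim b$ in $M$.*

*Proof.* **Step 1: take orthogonal pieces of $b$.** As $m\to\infty$, we have $(e_mbe_m-2/m)_+\to b$ strictly and $(b-2/m)_+\to b$ in norm. By the Lemma, (iii) and (i), we can fix $m_0$ such that, with
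$$\delta=1/m_0,\qquad g_0=e_{m_0},\qquad b_0=(g_0bg_0-2\delta)_+,$$
the following hold:

- $d_\tau(b_0)>d_\tau(a)$ for all $\tau\in K$;
- $(b-2\delta)_+$ lies in none of the finitely many closed ideals $A$ and $I_\tau$ $(\tau\in F)$.

We now choose $m_0<l_1<m_1<l_2<\cdots$ so that, for $j\ge1$, the elements $g_j=e_{m_j}-e_{l_j}$ and $b_j=(g_jbg_j-2\delta)_+$ satisfy
$$\|g_jb(g_0+\dots+g_{j-1})\|<2^{-j-1}\delta,\qquad b_j\ne0,\qquad d_\tau(b_j)>1\quad(\tau\in F). \tag{4}$$

Since $b(g_0+\dots+g_{j-1})\in A$, there is $l=l_j>m_{j-1}$ with
$$\|(1-e_l)\,b\,(g_0+\dots+g_{j-1})\|<2^{-j-1}\delta.$$
As $e_m-e_l=e_m(1-e_l)$ for $m>l$, the first condition in (4) holds for any choice of $m_j>l$. Moreover, as $m\to\infty$,
$$\big((e_m-e_l)b(e_m-e_l)-2\delta\big)_+\longrightarrow y:=\big((1-e_l)b(1-e_l)-2\delta\big)_+\quad\text{strictly}.$$
The element $y$ equals $(b-2\delta)_+$ modulo $A$. Thus $y\ne0$, and $d_\tau(y)=\infty$ for $\tau\in F$ by (3). By the Lemma, applied to $F$ and the constant $1$, every large $m_j$ gives (4).

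The $g_j$ are pairwise orthogonal positive contractions, and each $e_k$ annihilates all but finitely many of them. So $g=\sum_{j\ge0}g_j$ and $w=\sum_{j\ge0}g_jbg_j$ converge strictly. By (4),
$$\|gbg-w\|\le2\sum_{j\ge1}\|g_jb(g_0+\dots+g_{j-1})\|<\delta.$$
Put $u=f_\delta(w)$. By (C1), and because the summands of $w$ are orthogonal,
$$u\precsim(w-\delta)_+\precsim gbg\precsim b,\qquad ub_j=f_\delta(g_jbg_j)\,b_j=b_j\quad(j\ge0). \tag{5}$$

**Step 2: regroup the pieces.** Partition $\{0,1,2,\dots\}$ into infinite sets $N_0,N_1,\dots$ with $0\in N_0$, and put
$$c_n=\sum_{j\in N_n}2^{-j}b_j\in A_+ .$$
The $c_n$ are nonzero and pairwise orthogonal, and $uc_n=c_n$. Each $e_k$ annihilates all but finitely many $c_n$. Since the rank is monotone and additive on orthogonal elements,
$$d_\tau(c_0)>d_\tau(a)\quad(\tau\in K),\qquad\quad d_\tau(c_n)=\infty\quad(\tau\in F,\ n\ge0). \tag{6}$$

**Step 3: cut $a$ to fit.** Let $\varepsilon>0$ and $\varepsilon_n=2^{-n}\varepsilon$. The tails $t_k=a^{1/2}(1-e_k)a^{1/2}$ decrease and tend to $0$ in the strict topology. By (ii) and Dini's theorem, $\tau(t_k)=\tau(a)-\tau_k(a)\to0$ uniformly on $K$. So by (1) there are $0=k_0<k_1<\cdots$ with
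$$\tau(t_{k_n})<\varepsilon_n\,d_\tau(c_n)\qquad(\tau\in K,\ n\ge1).$$
Put $a_n=t_{k_n}-t_{k_{n+1}}\in A_+$. Then $a=\sum_{n\ge0}a_n$ strictly, and
$$d_\tau((a_n-\varepsilon_n)_+)<d_\tau(c_n)\qquad(\tau\in K,\ n\ge0). \tag{7}$$
For $n=0$ this follows from $a_0\le a$ and (6). For $n\ge1$ it follows from $a_n\le t_{k_n}$ and (2).

If $\tau\in T$ and $d_\tau(c_n)<\infty$, then by (6) $\tau$ is a convex combination of points of $K$ alone. So the inequality (7) holds for this $\tau$ too. Strict comparison in $A$ gives $(a_n-\varepsilon_n)_+\precsim c_n$ for all $n$.

**Step 4: add up.** By (C2) there are $r_n\in A$ such that $x_n=c_n^{1/2}r_n$ satisfies
$$x_n^*x_n=(a_n-2\varepsilon_n)_+ .$$
By Step 2, $ux_n=x_n$, and $x_n^*x_m=0$ for $n\ne m$. For any block $s=x_p+\dots+x_q$ we therefore have
$$s^*s\le a_p+\dots+a_q\le t_{k_p}\le1 .$$
For fixed $k$, this gives $\|se_k\|^2\le\|e_kt_{k_p}e_k\|\to0$ as $p\to\infty$. Also $e_ks=0$ for large $p$, by Step 2. Hence $x=\sum_nx_n$ converges strictly in $M$, with
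$$ux=x,\qquad x^*x=\sum_n(a_n-2\varepsilon_n)_+ .$$
It follows that $\|a-x^*x\|\le\sum_n2\varepsilon_n=4\varepsilon$. By (5),
$$x^*x=x^*ux\precsim u\precsim b.$$
Since $\varepsilon$ was arbitrary, $a\precsim b$. ∎

## 4. Proof of the theorem

Either hypothesis on the traces implies the following.

> **(Q)** $T=\operatorname{conv}(K_0\cup E)$, where $E$ is finite, $K_0$ is compact, and $\tau\mapsto\tau(1)$ is finite and continuous on $K_0$.

If $T$ has finitely many extreme points, let $E$ consist of all of them and take $K_0=\emptyset$.

If the scale is quasicontinuous, take $E$ and $K_0$ from the definition. An extreme point outside $E$ is a face disjoint from $\operatorname{conv}E$, so it lies in $K_0$. The compact convex set $\operatorname{conv}(K_0\cup E)$ therefore equals $T$, by the Krein–Milman theorem. (Finiteness on $K_0$ holds even if continuity is understood with values in $[0,\infty]$. An extreme point $\sigma$ of $K_0$ has $\sigma(1)<\infty$, so a point $\tau\in K_0$ with $\tau(1)=\infty$ would make the scale discontinuous on the segment $[\sigma,\tau]$.)

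Now let $a,b$ be as in the theorem. We may assume that they are contractions. If $b\in A$, then $a\in A$ and strict comparison in $A$ applies. So assume $b\notin A$, and put
$$F=\{\tau\in E:b\notin I_\tau\},\qquad K=K_0\cup(E\setminus F).$$
Fix $\varepsilon>0$, and let $a'=(a-2\varepsilon)_+$ and $\varphi(\tau)=\tau(f_\varepsilon(a))$. By functional calculus,
$$\tau(a')\le d_\tau(a')\le\varphi(\tau)\le d_\tau((a-\varepsilon)_+)\le d_\tau(a). \tag{8}$$
We check the hypotheses of the Proposition for $a'$ and $b$. Condition (i) holds by construction.

Let $\tau\in K$. Then $b\in I_\tau$ (for $\tau\in K_0$ we have $I_\tau=M$), and hence $a\in I_\tau$. By (3) and (8), $\tau(a')$ and $\varphi(\tau)$ are finite. So $\varphi(\tau)<d_\tau(b)$: this is clear if $d_\tau(b)=\infty$, and follows from $(*)$ and (8) otherwise.

It remains to check continuity. For $0\le y\le1$ in $M$, the functions $\tau(y)$ and $\tau(1-y)$ are lower semicontinuous, and their sum is finite and continuous on $K_0$. So both are continuous on $K_0$. The finitely many points of $K\setminus K_0$ are isolated in $K$. Thus $\tau(a')$ and $\varphi(\tau)$ are continuous on $K$, and (ii) and (iii) hold.

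The Proposition gives $(a-2\varepsilon)_+\precsim b$ for every $\varepsilon>0$. Hence $a\precsim b$. ∎

## 5. Arbitrary scale

The Proposition makes no assumption on the scale, so it also gives the following.

**Corollary.** *Let $A$ be simple and σ-unital with strict comparison. Let $a,b\in M_+$ satisfy $(*)$, with $b\notin A$. If $\tau\mapsto\tau((a-\varepsilon)_+)$ is finite and continuous on $T$ for every $\varepsilon>0$, then $a\precsim b$.*

*Proof.* We may assume that $a$ and $b$ are contractions. Since $\varepsilon f_\varepsilon(a)=(a-\varepsilon)_+-(a-2\varepsilon)_+$, the function $\varphi(\tau)=\tau(f_\varepsilon(a))$ is finite and continuous on $T$. By (8) and $(*)$, the Proposition applies to $(a-2\varepsilon)_+$ and $b$, with $K=T$ and $F=\emptyset$. Let $\varepsilon\to0$. ∎

The hypothesis on $a$ says that $a$ belongs to the ideal $I_{\mathrm{cont}}$ of [KNZ2]. In the setting of that paper, strict comparison implies that this is the smallest ideal properly containing $A$. The Corollary therefore recovers the comparison theorem [KNZ2, Theorem 6.4], without the assumption made there that $b$ also lies in this ideal.

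## References

[E] G. A. Elliott, *Derivations of matroid C\*-algebras, II*, Ann. of Math. 100 (1974), 407–422.

[KNZ0] V. Kaftal, P. W. Ng and S. Zhang, *Strict comparison of projections and positive combinations of projections in certain multiplier algebras*, J. Operator Theory 73 (2015), 187–210.

[KNZ1] V. Kaftal, P. W. Ng and S. Zhang, *Strict comparison of positive elements in multiplier algebras*, Canad. J. Math. 69 (2017), 373–407. Numbering follows the preprint arXiv:1501.05463.

[KNZ2] V. Kaftal, P. W. Ng and S. Zhang, *The minimal ideal in multiplier algebras*, J. Operator Theory 79 (2018), 419–462; arXiv:1705.04362.

[KNZ3] V. Kaftal, P. W. Ng and S. Zhang, *Purely infinite corona algebras*, arXiv:1804.02618.

[KP] D. Kucerovsky and F. Perera, *Purely infinite corona algebras of simple C\*-algebras with real rank zero*, J. Operator Theory 65 (2011), 131–144.

[L] H. Lin, *Simple C\*-algebras with continuous scales and simple corona algebras*, Proc. Amer. Math. Soc. 112 (1991), 871–880.

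[NW] P. W. Ng and C. Wang, *A note on purely infinite corona algebras and extensions*, arXiv:2602.20591.

[ORT] E. Ortega, M. Rørdam and H. Thiel, *The Cuntz semigroup and comparison of open projections*, J. Funct. Anal. 260 (2011), 3474–3493.

[R] M. Rørdam, *On the structure of simple C\*-algebras tensored with a UHF-algebra, II*, J. Funct. Anal. 107 (1992), 255–269.

[TT] A. Tikuisis and A. Toms, *On the structure of Cuntz semigroups in (possibly) nonunital C\*-algebras*, Canad. Math. Bull. 58 (2015), 402–414.
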